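\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tdef}{\tau_{\mathrm{def}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Definable transversals of NIP families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what is lost in the $(p,q)$-theorem by asking for definable pieces. In any structure, a definable family with shatter function $o(m^k)$ which is a union of $\tau$ consistent subfamilies is a union of $k\tau$ definable consistent subfamilies. This bound is attained for all $k\geq 1$ and $\tau\geq 2$. We also disprove Simon's conjecture that non-forking formulas in dp-minimal theories extend to definable types, and show that its analogue for definable measures holds in every countable NIP theory.
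\end{abstract}

\maketitle

\section*{Introduction}

Let $\cS$ be a definable family of sets in a structure $M$. Call a subfamily \emph{consistent} if it has the finite intersection property. Let $\tau(\cS)$ be the least number of consistent subfamilies needed to cover $\cS$, and let $\tdef(\cS)$ be the least number needed when they are required to be definable in $M$. The $(p,q)$-theorem of Alon--Kleitman \cite{AK} and Matou\v sek \cite{Mat} gives a criterion for an NIP family to have finite $\tau$. The definable $(p,q)$-problem asks whether $\tdef$ is then finite too. Equivalently, if an NIP formula $\phi(x;b)$ does not divide over $M$, is $\{\phi(x;c):c\in\psi(M)\}$ consistent for some $\psi\in\tp(b/M)$?

The question was raised for NIP theories by Chernikov and Simon \cite{CS}. Simon \cite[Theorem 2.17]{Inv} answered it in countable NIP theories when $M$ is countable and $\tp(b/M)$ has countably many coheirs. He conjectured that NIP of the single formula $\phi$ suffices \cite[Conjecture 2.15]{Inv}. Boxall and Kestner \cite{BK} treated distal theories, Kaplan \cite{Kap} all NIP theories, and And\'ujar Guerrero \cite{AG} formulas of VC-codensity less than $2$. The local conjecture is the main theorem of a recent preprint of Boxall, Kestner and Rakotonarivo \cite{BKR}. That preprint also bounds the number of pieces by a function of $p$ and $q$, which comes from an ultraproduct argument and is not explicit.

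We find the optimal relation between the two numbers. Theorem \ref{th_main} says that, in any structure, if $\cS$ has shatter function $o(m^k)$, then
\[\tdef(\cS)\leq k\,\tau(\cS).\]
In particular $\tdef\leq(\VC(\cS)+1)\,\tau$, so every combinatorial bound on transversals has a definable counterpart. One might hope that $\tdef=\tau$. This is false, and in fact the inequality above is an equality for some family, whatever the values of $k\geq1$ and $\tau\geq2$ (Theorem \ref{th_sharp}). On the other hand, nothing is lost for fractional transversals, and the $\varepsilon$-net bound holds for $\tdef$ with its usual order of magnitude (Corollary \ref{cor_frac}).

The obstacle to counting pieces is that consistency of a definable family is not a first order property of its parameters. Being a directed family of non-empty sets is first order, and we show that every non-dividing NIP formula contains a member of a definable directed family (Theorem \ref{th_directed}). This strengthens the local conjecture. The shape of our directed family comes from \cite{BK} and \cite{Kap}, where directedness is obtained only for boundedly many instances at a time. Our proof does not rely on \cite{BKR}; Remark \ref{rem_bkr} explains why.

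For dp-minimal theories, Simon \cite[Conjecture 5.2]{Inv} proposed a stronger statement: a formula which does not fork over $M$ lies in an $M$-definable type. This holds for formulas in one variable \cite{Dp}, under a Skolem-like hypothesis \cite{SS}, and in monadically NIP theories \cite{Las}. We give a counterexample in two variables (Theorem \ref{th_dp}). The statement becomes true, for all countable NIP theories, once types are replaced by measures (Theorem \ref{th_measure}).

Section \ref{sec_setting} collects the tools, Section \ref{sec_directed} constructs directed families, and Section \ref{sec_main} contains the sharp bound. Section \ref{sec_types} is about definable types and measures, and Section \ref{sec_open} lists what we leave open.

\section{Setting and basic facts}\label{sec_setting}

We fix a complete theory $T$ in a possibly many-sorted language $L$, a monster model $\U$ and a small model $M$. Nothing is assumed about $T$ before Section \ref{sec_types}. Letters such as $x,a,b$ denote finite tuples. Partitioned formulas $\phi(x;y)$ may have parameters from $M$, and \emph{definable} means definable over $M$. We write $[n]=\{1,\ldots,n\}$.

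\subsection{Set systems}

A definable family is given by a formula $\phi(x;y)$ and a non-empty definable set $Y$. Its members are the sets $S_b=\phi(M;b)$ for $b\in Y(M)$, and we identify subfamilies with subsets of $Y(M)$. By compactness, $\tau(\cS)\leq n$ if and only if every finite subfamily has a \emph{transversal} of size at most $n$, that is, a set of points meeting each of its members.

The \emph{shatter function} $\pi_\cS(m)$ is the largest number of traces of $\cS$ on a set of at most $m$ points. We write $\VC$ and $\VC^*$ for the VC-dimension and the dual VC-dimension of a family or of a formula. These quantities, and $\tau$, are unchanged in elementary extensions.

We use the following standard facts \cite[Chapters 2 and 6]{Guide}. If $\VC(\cS)\leq d$, then $\pi_\cS(m)=O(m^d)$ (Sauer--Shelah). We have $\VC(\cS)<2^{\VC^*(\cS)+1}$. Boolean combinations of NIP formulas are NIP. When $\VC(\cS)$ is finite, we may assume that $\phi$ is NIP, by adding the conjunct $y\in Y$.

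A family has the \emph{$(p,q)$-property} if among any $p$ of its members, some $q$ have a common point.

\begin{fact}[\cite{Mat}]\label{fact_pq}
For $p\geq q\geq 1$ there is $N(p,q)$ such that every finite family of non-empty sets with dual VC-dimension less than $q$ and with the $(p,q)$-property has a transversal of size at most $N(p,q)$.
\end{fact}

The next fact is needed only for Corollary \ref{cor_frac}.

\begin{fact}\label{fact_sample}
Consider a family of VC-dimension at most $d$, where $d\geq 1$, on a finite probability space.

(i) \cite{VC} For $\eta>0$ there is $n$, depending only on $d$ and $\eta$, and a sequence of $n$ points in which the frequency of each member is within $\eta$ of its measure.

(ii) \cite{LLS} There is an absolute constant $c$ with the following property. If $0<\rho\leq1/2$ and $s\geq cd\rho^{-1}\log(1/\rho)$, then with probability at least $3/4$, a sequence of $s$ independent random points has at least $\rho s/2$ terms in every member of measure at least $\rho$.
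\end{fact}

\subsection{Definable filters}

A \emph{definable filter} $D$ in the variable $x$ is a definable family of non-empty sets such that the intersection of any two members contains a third. We write $\alpha(x)\in D$ if $\alpha$ contains a member of $D$. For every formula $\phi(x;y)$, the set
\[\{b:\phi(x;b)\in D\}\]
is definable, and the corresponding instances of $\phi$ are consistent. Its defining formula gives a meaning to $\phi(x;b)\in D$ for $b\in\U$ as well.

Let $Z_D$ be the set of $a\in\U$ which lie in all members of $D$ with parameters in $M$. It is non-empty, and for $\alpha\in L(M)$ we have $\alpha\in D$ if and only if $Z_D\subseteq\alpha(\U)$. If $W\in L(M)$ meets $Z_D$, then intersecting all members of $D$ with $W$ gives a definable filter $D'$ with $Z_{D'}=Z_D\cap W(\U)$. We call $D'$ a \emph{refinement} of $D$. The projection of a definable filter to some of its variables is again a definable filter.

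\subsection{Cutting}

Given $\phi(x;y)$, we say that $b$ \emph{cuts} a set $Z\subseteq\U^{|x|}$ if both $\phi(x;b)$ and $\neg\phi(x;b)$ meet $Z$. The following lemma replaces the maximal alternation arguments of \cite{Inv} and \cite{Kap}.

\begin{lemma}\label{lem_cut}
Suppose that the family given by $\phi$ and $Y$ has VC-dimension at most $d$, and let $Z_1,\ldots,Z_m\subseteq\U^{|x|}$ be non-empty. Then there are $W_1,\ldots,W_m\in L(M)$ such that the sets $Z_j\cap W_j(\U)$ are non-empty and each $b\in Y(M)$ cuts at most $d$ of them.
\end{lemma}
\begin{proof}
Shrinking the sets creates no new cuts. So it is enough to arrange, for one set $J\subseteq[m]$ of size $d+1$, that no $b\in Y(M)$ cuts all $Z_j$ with $j\in J$.

Go through the subsets $\sigma\subseteq J$ in turn. If no $b\in Y(M)$ cuts all the current sets $Z_j$, $j\in J$, stop. Otherwise choose such a $b$. Intersect $Z_j$ with $\phi(x;b)$ for $j\in\sigma$, and with $\neg\phi(x;b)$ for $j\in J\setminus\sigma$. If we never stopped, one point from each of the final sets would give a shattered set of size $d+1$.
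\end{proof}

Applied to the sets $Z_{D_j}$, the lemma refines a list of definable filters, which may contain repetitions.

\section{Dividing and directed families}\label{sec_directed}

In this section $r(y)$ is a complete type over $M$.

\subsection{Colouring a type}

A \emph{chain} is a tuple $(b_1,\ldots,b_n)$ of realisations of $r$ such that each $\tp(b_i/Mb_{<i})$ is finitely satisfiable in $M$. The coheirs involved may vary with $i$. A \emph{copy} of a tuple or set is its image under an element of $\Aut(\U/M)$.

The construction in the next lemma is a variant of the broom lemma of Chernikov and Kaplan \cite{CK}. A similar idea underlies Hanson's reliable types \cite{Han}.

\begin{lemma}\label{lem_ramsey}
Let $B_1,\ldots,B_\ell$ be chains. There is a finite $E\subseteq r(\U)$ such that for every colouring $E\to[\ell]$ there is $j$ and a copy of $B_j$ in $E$ all of whose entries have colour $j$.
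\end{lemma}
\begin{proof}
By induction on $\ell$, it suffices to show the following. Given a chain $B=(b_1,\ldots,b_n)$ and a finite $E_0\subseteq r(\U)$, there is a finite $E\subseteq r(\U)$ such that for each $A\subseteq E$, either $A$ contains a copy of $B$, or $E\setminus A$ contains a copy of $E_0$.

We use induction on $n$, the case $n=0$ being trivial. Let $E'$ work for $(b_1,\ldots,b_{n-1})$. Extend $\tp(b_n/Mb_{<n})$ to a global type $w$ finitely satisfiable in $M$, and let $e\models w|_{ME'}$. For $c\in E_0$ choose $\sigma_c\in\Aut(\U/M)$ with $\sigma_c(e)=c$. Put
\[E=E_0\cup\bigcup_{c\in E_0}\sigma_c(E').\]

Let $A\subseteq E$, and suppose that $E\setminus A$ contains no copy of $E_0$. Then there is some $c\in A\cap E_0$. By the choice of $E'$, there is a copy $B'$ of $(b_1,\ldots,b_{n-1})$ in $E'$ with $\sigma_c(B')$ contained in $A$. Since $w$ is $M$-invariant, $(B',e)$ is a copy of $B$. Hence so is $(\sigma_c(B'),c)$, which lies in $A$.
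\end{proof}

\begin{rem}\label{rem_bkr}
In \cite[Proposition 3.2]{BKR}, a stronger assertion plays this role: that $r$ has a coheir $w$ such that every finite tuple of realisations of $r$ has the same type over $M$ as a tuple of realisations of $w$. As stated, this is too strong for arbitrary theories.

Take the Fra\"iss\'e limit of the finite two-sorted structures with a relation $R(z;u,v)$ such that $R(z;u,v)\wedge R(z;v,u)$ never holds. Let $r$ be the type over $M$ of a pair $(u,v)$ of distinct new elements involved in no instance of $R$. Then $(v,u)$ also realises $r$. Some $c\in\U$ satisfies $R(c;u',v')\vee R(c;v',u')$ for all distinct $u',v'\in M$. So every global coheir of $r$ contains $R(c;u,v)$ or $R(c;v,u)$, and cannot be realised by both a pair and its reverse. This is why we work with chains, and why we include a proof of Proposition \ref{prop_helly}.
\end{rem}

\subsection{A Helly property}

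The equivalence of (i) and (iii) below is known in NIP theories \cite{CK}, and is stated for NIP formulas in \cite{BKR}.

\begin{prop}\label{prop_helly}
Let $\phi(x;y)$ be NIP, $t=\VC^*(\phi)+1$ and $W(x)\in L(M)$. The following are equivalent:

(i) $W(x)\wedge\phi(x;b)$ does not divide over $M$, for $b\models r$;

(ii) $W(x)\wedge\bigwedge_{l\in[t]}\phi(x;c_l)$ is consistent for all $c_1,\ldots,c_t\models r$;

(iii) $\{W(x)\}\cup\{\phi(x;c):c\models r\}$ is consistent.
\end{prop}
\begin{proof}
Clearly (iii) implies (i) and (ii). Assume (i) or (ii). On the ground set $W(\U)$, the sets defined by $\phi(x;c)$, $c\models r$, are non-empty, and form a family of dual VC-dimension less than $t$. This family has the $(p,t)$-property for some $p$. Under (ii) we take $p=t$. Under (i), if no $p$ worked, compactness would give an infinite $t$-inconsistent sequence, witnessing dividing.

We first show that the instances of $\phi$ along any chain $B$ have a common solution in $W$. Apply Lemma \ref{lem_ramsey} with $\ell=N(p,t)$ and all $B_j$ equal to $B$. By Fact \ref{fact_pq}, the resulting set $E$ can be coloured with $\ell$ colours so that each colour class has a common solution in $W$. One class contains a copy of $B$, as required.

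Now suppose that $W(x)\wedge\bigwedge_{i\in[n]}\phi(x;b_i)$ is inconsistent, with all $b_i\models r$. Let $\bar b^1,\ldots,\bar b^s$ begin a Morley sequence over $M$ of a coheir of $\tp(b_1,\ldots,b_n/M)$. For each $f:[s]\to[n]$, the tuple $(b^1_{f(1)},\ldots,b^s_{f(s)})$ is a chain, so it has a common solution in $W$. A point of $W$ fails at least one instance in each row $\bar b^l$, so it is a solution for at most $(n-1)^s$ functions $f$. The set of these functions depends only on the $\phi$-type of the point over the $ns$ parameters. By Sauer--Shelah,
\[n^s\leq(n-1)^s\cdot O\big((ns)^{t-1}\big),\]
which is false for large $s$.
\end{proof}

\subsection{Directed families}

\begin{thm}\label{th_directed}
Let $\phi(x;y)$ be NIP and $t=\VC^*(\phi)+1$. Suppose that $\phi(x;b)$ does not divide over $M$. Then there are $\psi(y)\in\tp(b/M)$ and $W(x)\in L(M)$ such that the sets
\[W(x)\wedge\phi(x;c_1)\wedge\cdots\wedge\phi(x;c_t),\qquad c_1,\ldots,c_t\in\psi(M),\]
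form a definable filter. In particular, $\{\phi(x;c):c\in\psi(\U)\}$ is consistent.
\end{thm}
\begin{proof}
Put $r=\tp(b/M)$, $d=\VC(\phi)$ and $\theta(x;\bar c)=\bigwedge_{l\in[t]}\phi(x;c_l)$. Let $Z$ be the set of $a\in\U$ such that $\tp(a/M)\cup\{\phi(x;c):c\models r\}$ is consistent. Call $W\in L(M)$ \emph{large} if it meets $Z$. This is condition (iii) of Proposition \ref{prop_helly}, so $x=x$ is large. For large $W$, put
\[A(W)=\{c\in M^{|y|}: Z\cap W(\U)\subseteq\phi(\U;c)\}.\]
We need two observations.

\smallskip
$\bullet_1$ \emph{If $W$ is large, $b_1,\ldots,b_n\in A(W)$ and $\psi\in r$, then for some $\bar c\in\psi(M)^t$ the formula $W(x)\wedge\theta(x;\bar c)$ implies $\bigwedge_i\phi(x;b_i)$.}

Indeed, $W\wedge\bigvee_i\neg\phi(x;b_i)$ is not large. Proposition \ref{prop_helly}(ii) gives such a tuple $\bar c$ in $r(\U)^t$, and by elementarity there is one in $\psi(M)^t$.

\smallskip
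$\bullet_2$ \emph{If $W$ is large and $m\geq1$, there are large $W_1,\ldots,W_m$ implying $W$, and $\psi\in r$, such that each $c\in\psi(M)$ lies in $A(W_i)$ for all but at most $d$ indices $i$.}

Apply Lemma \ref{lem_cut} to $m$ copies of $Z\cap W(\U)$. We get large $W_i$ implying $W$ such that each $c\in M^{|y|}$ cuts at most $d$ of the sets $Z\cap W_i(\U)$. By compactness, choose $\psi\in r$ such that each $W_i$ is consistent with any $t+1$ instances of $\phi$ with parameters in $\psi$. For $c\in\psi(M)$, the formula $W_i\wedge\phi(x;c)$ satisfies Proposition \ref{prop_helly}(ii), so it is large. Hence $c\in A(W_i)$ unless $c$ cuts $Z\cap W_i(\U)$.

\smallskip
\underline{Claim}: There are a large $W$ and $\psi\in r$ with $\psi(M)\subseteq A(W)$.

\emph{Proof}: Suppose not. Then for every large $W$ there is an ultrafilter $\mathcal F_W$ on $M^{|y|}$ which contains the complement of $A(W)$ and all the sets $\psi(M)$, $\psi\in r$.

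By $\bullet_2$, choose large $W_0,\ldots,W_d$ and $\psi\in r$ with $\psi(M)\subseteq\bigcup_jA(W_j)$. Let $n=td+1$. Apply $\bullet_2$ to each $W_j$ with $m=n$, obtaining $W_{j,1},\ldots,W_{j,n}$. Strengthen $\psi$ so that it works for all these applications. Let $G_j(y_1,\ldots,y_n)$ be the formula
\[\exists\bar c\in\psi^t\ \forall x\,\Big(W_j(x)\wedge\theta(x;\bar c)\to\bigwedge_{i\in[n]}\phi(x;y_i)\Big).\]
By $\bullet_1$, the formula $G_j$ holds of every $n$-tuple from $A(W_j)$.

Conversely, suppose that $G_j(b_1,\ldots,b_n)$ holds with all $b_i$ in $M$, witnessed by $\bar c\in\psi(M)^t$. As $n>td$, there is $i$ such that all entries of $\bar c$ lie in $A(W_{j,i})$. Then $Z\cap W_{j,i}(\U)$ is contained in $W_j\wedge\theta(x;\bar c)$, hence in $\phi(x;b_i)$. We have shown:

\smallskip
$(*)$ if $b_1,\ldots,b_n$ in $M$ satisfy $G_j$, then $b_i\in A(W_{j,i})$ for some $i$.

\smallskip
Let $B_j=(b_1,\ldots,b_n)$ be a chain in which $b_i$ realises the limit type of $\mathcal F_{W_{j,i}}$ over $Mb_{<i}$. Then $\neg G_j(B_j)$ holds. Otherwise we could replace $b_n,b_{n-1},\ldots,b_1$ in turn by tuples from $M$, taking the $i$-th outside $A(W_{j,i})$ and preserving $G_j$. This would contradict $(*)$.

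Apply Lemma \ref{lem_ramsey} to $B_0,\ldots,B_d$. We obtain $e_1,\ldots,e_s\in\psi(\U)$ such that, for every colouring $[s]\to\{0,\ldots,d\}$, there are $j$ and indices $i_1,\ldots,i_n$ of colour $j$ with $\neg G_j(e_{i_1},\ldots,e_{i_n})$. This property of $(e_1,\ldots,e_s)$ is expressed by one formula over $M$, so we may take the $e_i$ in $\psi(M)$. Now colour each $i$ by some $j$ with $e_i\in A(W_j)$. Since $G_j$ holds on $A(W_j)^n$, we have a contradiction.\hfill$\dashv$

\smallskip
Take $W$ and $\psi$ as in the claim. For $\bar c\in\psi(M)^t$, the formula $W\wedge\theta(x;\bar c)$ contains the non-empty set $Z\cap W(\U)$, so it is consistent. These sets are directed by $\bullet_1$.
\end{proof}

\section{The sharp definable $(p,q)$-theorem}\label{sec_main}

\subsection{The upper bound}

A consistent family need not be contained in a definable filter: consider the sets $x\neq b$ in a pure infinite set. The next proposition is a substitute. What matters is that the number of exceptions does not depend on $m$.

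\begin{prop}\label{prop_few}
Let $\chi(x;y)$ be NIP with $d=\VC(\chi)$, and let $Y$ be a definable set such that $\{\chi(x;b):b\in Y(M)\}$ is consistent. For every $m$ there are definable filters $D_1,\ldots,D_m$ such that, for each $b\in Y(M)$, we have $\chi(x;b)\in D_j$ for all but at most $2d$ indices $j$.
\end{prop}
\begin{proof}
For a definable filter $D$, let $E_D$ be the definable set $\{b\in Y:\chi(x;b)\notin D\}$. Suppose that the conclusion fails for $m$. Then $m>2d$. Put $N=N(m,d+1)$.

\smallskip
\underline{Claim}: Any finitely many of the sets $E_D$ have a transversal of size at most $N$.

\emph{Proof}: List each of the given filters $m$ times, as $D_1,\ldots,D_s$. Refine them by Lemma \ref{lem_cut} so that each $b\in Y(M)$ cuts at most $d$ of the sets $Z_{D_j}$. This can only shrink the sets $E_{D_j}$. Choose $a_j\in Z_{D_j}$ and put
\[V_j=\{b\in Y(M):\ \models\neg\chi(a_j;b)\}\subseteq E_{D_j}.\]
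The family of sets $V_j$ has dual VC-dimension at most $d$.

Given $m$ indices, by assumption some $b\in Y(M)$ lies in $E_{D_j}$ for at least $2d+1$ of them. If $b\in E_{D_j}$ and $b$ does not cut $Z_{D_j}$, then $b\in V_j$. So $b$ lies in $V_j$ for at least $d+1$ of the $m$ indices. It follows that the non-empty sets $V_j$ have the $(m,d+1)$-property, and that each original filter has a copy $D_j$ with $V_j\neq\emptyset$. Now apply Fact \ref{fact_pq} to the non-empty sets $V_j$.\hfill$\dashv$

\smallskip
By compactness, there are $b_1,\ldots,b_N\in Y(\U)$ such that every $E_D$ contains one of them. The formula $\bigwedge_{i\in[N]}\chi(x;y_i)$ is NIP. Its instance at $(b_1,\ldots,b_N)$ does not divide over $M$, because $\{\chi(x;b):b\in Y(\U)\}$ is consistent. By Theorem \ref{th_directed}, this instance belongs to a definable filter $D$. Then $E_D$ contains no $b_i$, a contradiction.
\end{proof}

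We also need a counting lemma. For a two-letter alphabet it is the reverse Sauer inequality of Bollob\'as and Radcliffe \cite{BR}. Let $\Sigma$ be a finite set. A \emph{box} in $\Sigma^m$ is a product $\Pi_1\times\cdots\times\Pi_m$ of subsets of $\Sigma$ of size $1$ or $2$. Its \emph{direction} is $\{j:|\Pi_j|=2\}$.

\begin{lemma}\label{lem_box}
The boxes contained in a set $\cT\subseteq\Sigma^m$ have at most $|\cT|$ different directions.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear. For $u\in\Sigma$ put $\cT_u=\{w\in\Sigma^{m-1}:wu\in\cT\}$. Let $J\subseteq[m-1]$. If $J$ is a direction for $\cT$, then it is a direction for at least one $\cT_u$. If $J\cup\{m\}$ is a direction for $\cT$, then $J$ is a direction for at least two of the $\cT_u$. So $\cT$ has at most as many directions as all the $\cT_u$ together, counted with multiplicity. By induction this is at most $\sum_u|\cT_u|=|\cT|$.
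\end{proof}

\begin{thm}\label{th_main}
Let $\cS$ be a definable family in an arbitrary structure $M$. Suppose that $\pi_\cS(m)=o(m^k)$ for an integer $k\geq1$, and that $\tau(\cS)$ is finite. Then there are $k\,\tau(\cS)$ definable filters such that each member of $\cS$ belongs to one of them. In particular,
\[\tdef(\cS)\leq k\,\tau(\cS).\]
\end{thm}
\begin{proof}
Let $\cS$ be given by an NIP formula $\phi$ and by $Y$. Put $n=\tau(\cS)$ and
\[\chi(x_1,\ldots,x_n;y)=\bigvee_{i\in[n]}\phi(x_i;y).\]
Then $\{\chi(\bar x;b):b\in Y(M)\}$ is consistent. Let $e=2\VC(\chi)$, and choose $m$ with
\begin{equation}\label{eq_m}
\binom mk>2^e\,\pi_\cS(nm).
\end{equation}
Let $D_1,\ldots,D_m$ be filters in the variables $\bar x$ given by Proposition \ref{prop_few}.

Say that $D_j$ \emph{serves} $b$ if $\phi(x_i;b)\in D_j$ for some $i$. It is enough to refine the filters so that, for some $J\subseteq[m]$ of size $k$, every $b\in Y(M)$ is served by some $D_j$ with $j\in J$. The $kn$ projections of these filters to the variables $x_i$ are then as required. Suppose that this is impossible.

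Let $\Sigma$ be the power set of $[n]$. The \emph{letter} of $b$ at $\bar a$ is $\{i:\ \models\phi(a_i;b)\}\in\Sigma$. Let $\Lambda_j(b)$ be the set of letters of $b$ at points of $Z_{D_j}$. If $D_j$ does not serve $b$, then $\Lambda_j(b)$ is not a single non-empty letter. So it contains either the letter $\emptyset$ or two different non-empty letters.

We now refine the filters repeatedly, while enlarging an initially empty set $\cT\subseteq\Sigma^m$. We maintain the following condition: for each $w\in\cT$ there is $b\in Y(M)$ with $\Lambda_j(b)=\{w_j\}$ for all $j\in[m]$. It is preserved by refinement.

Treat the $k$-element sets $J\subseteq[m]$ one after the other. Given $J$, choose $b\in Y(M)$ which is served by no $D_j$ with $j\in J$. Choose a box $\Pi$, with $\Pi_j\subseteq\Lambda_j(b)$ for all $j$, such that:

$\cdot$ for $j\in J$, the set $\Pi_j$ is $\{\emptyset\}$ or consists of two non-empty letters;

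$\cdot$ for $j\notin J$, the set $\Pi_j$ is a singleton.

\noindent If $\Pi\subseteq\cT$, put $\Pi^J=\Pi$ and pass to the next set $J$. Otherwise pick $w\in\Pi\setminus\cT$, refine each $D_j$ by the formula saying that $b$ has letter $w_j$ at $\bar x$, add $w$ to $\cT$, and start again with the same $J$. The process ends because $\Sigma^m$ is finite.

At the end, choose $\bar a_j\in Z_{D_j}$ for each $j$. Different words of $\cT$ give different traces of the family on the at most $nm$ entries of these tuples. Hence $|\cT|\leq\pi_\cS(nm)$. Moreover, each $w\in\cT$ has at most $e$ letters equal to $\emptyset$. Indeed, if $b$ witnesses $w$ and $w_j=\emptyset$, then $\chi(\bar x;b)$ did not belong to the original filter $D_j$.

For $P\subseteq[m]$, let $\cT_P$ be the set of $w\in\cT$ such that $\{j:w_j=\emptyset\}=P$. Each box $\Pi^J$ is contained in a single $\cT_P$, where $|P|\leq e$. If $J'$ is its direction, then $J=J'\cup(J\cap P)$. So each pair $(P,J')$ arises from at most $2^e$ sets $J$. By Lemma \ref{lem_box}, there are at most $\sum_P|\cT_P|=|\cT|$ such pairs. Therefore
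\[\binom mk\leq2^e|\cT|\leq2^e\pi_\cS(nm),\]
contradicting \eqref{eq_m}.
\end{proof}

\begin{cor}\label{cor_pq}
Every definable family of finite VC-dimension $d$ satisfies $\tdef\leq(d+1)\tau$. If its members are non-empty, its dual VC-dimension is less than $q$, and it has the $(p,q)$-property, then $\tdef\leq2^qN(p,q)$.
\end{cor}
\begin{proof}
By Sauer--Shelah we may take $k=d+1$. In the second statement, $d+1\leq2^q$ and $\tau\leq N(p,q)$.
\end{proof}

\subsection{Optimality}

If $\tau=1$, then $\tdef=1$. In all other cases Theorem \ref{th_main} cannot be improved.

\begin{thm}\label{th_sharp}
For all $k\geq1$ and $n\geq2$, there is a definable family $\cS$ with
\[\pi_\cS(m)=O(m^{k-1}),\qquad\tau(\cS)=n,\qquad\tdef(\cS)=kn.\]
Its VC-dimension is $O(k)$, with an absolute constant.
\end{thm}
\begin{proof}
Let $M$ be the tree $\Theta=2^{<\omega}$ with only the prefix order $\leq$, together with a sort $\mathbb Z/n$ of named elements. The points are the pairs $(u,i)\in\Theta\times\mathbb Z/n$, and we call $i$ the \emph{colour} of the point. Let $Y=\Theta^{k-1}\times\mathbb Z/n$. For $b=(v_1,\ldots,v_{k-1};i)$, put
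\begin{align*}
S_b={}&\{(u,i):u\text{ is incomparable with every }v_l\}\\
&\cup\{(u,i+1):u\geq v_l\text{ for some }l\}.
\end{align*}
Given finitely many $b$, take $u$ longer than all the nodes occurring in them. Then $\{u\}\times\mathbb Z/n$ is a transversal. So $\tau\leq n$.

\smallskip
\underline{The shatter function}: Let $A$ be a set of at most $m$ nodes, $m\geq 1$. For a node $v$, consider the pair of sets $\{u\in A:u\geq v\}$ and $\{u\in A:u\text{ is comparable with }v\}$. If the first set is non-empty, the pair is determined by its meet, and there are at most $2m-1$ such meets. Otherwise the pair is determined by the largest element of $A$ below $v$, or by the absence of one. So there are at most $3m$ pairs, and $\pi_\cS(m)\leq n(3m)^{k-1}$.

A shattered set lies inside some $S_b$, so it uses at most two consecutive colours. Only three values of $i$ give non-empty traces on it, and the order of the $v_l$ is irrelevant. So its size $m$ satisfies $2^m\leq1+3\sum_{l<k}\binom{3m}{l}$, which gives $m=O(k)$.

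\smallskip
\underline{The lower bound}: Suppose that $Y$ is covered by definable consistent sets $Y_1,\ldots,Y_N$ with $N<kn$. Choose $h$ such that they are all defined over nodes of length at most $h$. Let $(u_j,i_j)\in\U$ lie in $S_b$ for every $b\in Y_j(M)$. Choose a branch $\beta_j\in2^\omega$ as follows. If $u_j\in M$, take any branch through $u_j$. Otherwise take the branch formed by the nodes of $M$ below $u_j$. In both cases, every node of $\beta_j$ is comparable with $u_j$, and every node of $M$ which is $\leq u_j$ lies on $\beta_j$.

Some colour $i$ equals $i_j$ for at most $k-1$ indices $j$. Fix $\ell$ with $2^{\ell-h}\geq k$. Choose nodes $v_1,\ldots,v_{k-1}$ of length $\ell$ which include $\beta_j|_\ell$ for each of these indices. Let $b=(\bar v;i)$, and take $j$ with $b\in Y_j$. Then $(u_j,i_j)\in S_b$. If $i_j=i$, then $u_j$ would be comparable with some $v_l$, which is impossible since $i\neq i+1$. So $i_j=i+1$. Consequently, every $(\bar v';i)\in Y_j(M)$ has an entry $v'_l\leq u_j$, and this entry lies on $\beta_j$.

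Choose a node $v$ of length $\ell$ which extends $\beta_j|_h$ and differs from all the $v_l$. Some automorphism $\sigma$ of $M$ fixes all nodes of length at most $h$ and sends $v$ to $\beta_j|_\ell$. Then $\sigma(b)\in Y_j$, but no $\sigma(v_l)$ lies on $\beta_j$. This is a contradiction.

With Theorem \ref{th_main}, we get $kn\leq\tdef\leq k\tau\leq kn$.
\end{proof}

\subsection{Uniform and fractional versions}

The formulas defining the pieces can be chosen independently of the structure, without increasing the number of pieces. Compare \cite[Theorem 4.1]{Kap} and \cite[Theorem 1.4]{BKR}.

\begin{cor}
For all $d$ and $n$ there is a finite set $\Psi$ of formulas in the language of the two-sorted structure $(X,\cS,\in)$ with the following property. Every set system with $\VC(\cS)\leq d$ and $\tau(\cS)\leq n$ is covered by $(d+1)n$ consistent subfamilies, each defined by an instance of a formula in $\Psi$.
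\end{cor}
\begin{proof}
The conditions $\VC\leq d$ and $\tau\leq n$ form a first order theory. Given formulas describing $(d+1)n$ families of subsets of $X$, one sentence says that, for some choice of parameters, these families are definable filters and every member of $\cS$ belongs to one of them. By Theorem \ref{th_main}, every model of the theory satisfies one of these sentences. By compactness, finitely many of them suffice.
\end{proof}

Let $\tau^*(\cS)$ be the supremum of the fractional transversal numbers of the finite subfamilies of $\cS$. Thus every finite subfamily admits a finitely supported probability measure giving mass at least $1/\tau^*$ to each of its members.

\begin{cor}\label{cor_frac}
Let $\cS$ be a definable family with $\VC(\cS)\leq d$, where $d\geq1$, and with $\tau^*=\tau^*(\cS)$ finite.

(i) For every $\eta>0$ there is a finite list of definable filters such that each member of $\cS$ belongs to a proportion at least $1/\tau^*-\eta$ of them.

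(ii) We have $\tdef(\cS)\leq Cd\,\tau^*\log(2\tau^*)$, where $C$ is an absolute constant.
\end{cor}
\begin{proof}
Put $\varepsilon=1/\tau^*$.

(i) We may assume $\eta<\varepsilon$. Take $n$ from Fact \ref{fact_sample}(i) for $\eta/2$. Let $\chi(\bar x;y)$ say that at least $(\varepsilon-\eta/2)n$ of the formulas $\phi(x_1;y),\ldots,\phi(x_n;y)$ hold. Then $\{\chi(\bar x;b):b\in Y(M)\}$ is consistent. Take $D_1,\ldots,D_m$ from Proposition \ref{prop_few}, and refine them by Lemma \ref{lem_cut} for each formula $\phi(x_i;y)$ in turn.

Let $b\in Y(M)$. For all but at most $2\VC(\chi)+nd$ indices $j$, the filter $D_j$ contains $\chi(\bar x;b)$ and, for each $i$, one of $\phi(x_i;b)$ and $\neg\phi(x_i;b)$. Such a filter contains at least $(\varepsilon-\eta/2)n$ of the formulas $\phi(x_i;b)$. For $m$ large, the $mn$ projections form the required list.

(ii) Put $\rho=\varepsilon/2$, and let $s=O(d\rho^{-1}\log(1/\rho))$ be large enough for Fact \ref{fact_sample}(ii) and for $\rho s/2>d$. Take the list from (i) with $\eta=\rho$. Repeat it enough times that $s$ independent random indices are distinct with probability at least $3/4$. Refine the resulting filters $D_j$ by Lemma \ref{lem_cut}, and choose $a_j\in Z_{D_j}$.

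For each $b\in Y(M)$, the formula $\phi(a_j;b)$ holds for a proportion at least $\rho$ of the indices. So there are $s$ distinct indices such that, for every $b\in Y(M)$, more than $d$ of them satisfy $\phi(a_j;b)$. For one such index, $b$ does not cut $Z_{D_j}$, and hence $\phi(x;b)\in D_j$. Thus $\tdef\leq s$.
\end{proof}

The order of magnitude in (ii) is optimal even for finite families \cite{KPW}.

\section{Definable types and definable measures}\label{sec_types}

In NIP theories, forking and dividing over models coincide \cite{CK}. So by Theorem \ref{th_directed}, every non-forking formula belongs to a definable filter. Chernikov and Simon \cite{CS} observed that it need not belong to a definable type. We show that this failure occurs even in dp-minimal theories.

\subsection{A dp-minimal counterexample}

Recall that a definable set has \emph{dp-rank at most $1$} if, given a point of it and two sequences mutually indiscernible over a base defining the set, one of the sequences stays indiscernible when the point is added to the base. This does not depend on the base, and it is preserved by definable surjections and by reducts \cite[Chapter 4]{Guide}. A theory is \emph{dp-minimal} if its home sort has this property. The field $\mathbb Q_2$ is dp-minimal \cite{DGL}.

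\begin{thm}\label{th_dp}
There are a dp-minimal theory in a finite language, a model $M$, and a formula $\phi(x_1,x_2;b)$ with $|x_1|=|x_2|=1$, which does not fork over $M$ and belongs to no $M$-definable type.
\end{thm}
\begin{proof}
Let $K\equiv\mathbb Q_2$, with valuation $v$ and valuation ring $\mathcal O$. Let $\Gamma$ be the set of positive elements of the value group. For $h\in\Gamma$, put $G_h=\mathcal O/\{z:v(z)\geq h\}$.

Define a structure $M(K)$ as follows. Its universe is the disjoint union of sets $A_h$ and $B_h$ for $h\in\Gamma$, each a copy of $G_h$. The elements of $A_h\cup B_h$ have \emph{level} $h$. The language consists of a predicate for $A=\bigcup_hA_h$, the preorder comparing levels, and a relation $R$. We declare that $R(a_1,a_2,a_1',a_2')$ holds if, for some $h'\leq h$, we have $(a_1,a_2)\in A_h\times B_h$ and $(a_1',a_2')\in A_{h'}\times B_{h'}$, and the natural map $G_h\to G_{h'}$ sends $a_2-a_1$ to $a_2'-a_1'$.

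Let $M=M(\mathbb Q_2)$, and let $\U=M(K)$ for a monster model $K\succ\mathbb Q_2$. We view $\Gamma$ as an imaginary sort of $\U$. Two properties are immediate.

\smallskip
$\bullet_1$ The set $\Gamma$, and each individual set $A_h$ or $B_h$, has dp-rank at most $1$. Indeed, in $K^{eq}$ each is a definable image of a subset of $K$.

$\bullet_2$ For $h\in\Gamma$ and $g\in G_h$, the map which translates both $A_h$ and $B_h$ by $g$, and fixes everything else, is an automorphism of $\U$.

\smallskip
\underline{Claim}: The theory of $M$ is dp-minimal.

\emph{Proof}: Let $I$ and $J$ be mutually indiscernible sequences of real tuples, and let $a$ be an element of level $h$. Say $a\in A_h$; the case $a\in B_h$ is the same. By $\bullet_1$, we may assume that $J$ is indiscernible over $h$.

Suppose first that no entry of $J$ has level $h$. By $\bullet_2$, for any formula $\alpha$ and any tuple $\bar c$ from $J$, we have $\alpha(a;\bar c)$ if and only if $\alpha(x;\bar c)$ holds for all $x\in A_h$. The latter is a condition on $\tp(\bar c/h)$. So $J$ is indiscernible over $a$.

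Suppose now that some entry of some term of $J$ has level $h$. By indiscernibility over $h$, the same entry of every term has level $h$. So $h$ is the value of one $\emptyset$-definable function at every term of $J$. It follows that $I$ and $J$ are mutually indiscernible over $h$. By $\bullet_1$ for $A_h$, one of them is indiscernible over $a$.\hfill$\dashv$

\smallskip
Let $\phi(x_1,x_2;y)$ say that $x_1\in A$, $x_2\notin A$, and $x_1,x_2$ have the same level, which is at least the level of $y$. The instances of $\phi$ are non-empty and linearly ordered by inclusion. So none of them divides over $M$, and by NIP none forks over $M$. Let $b$ have non-standard level.

Suppose that $\phi(x_1,x_2;b)$ lies in an $M$-definable type, and let $(a_1,a_2)$ realise its restriction to $Mb$. The residues of $a_2-a_1$ at the standard levels determine some $\gamma\in\mathbb Z_2$. By definability of the type, the set
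\[R(a_1,a_2,M,M)=\bigcup_{1\leq h<\omega}\{(a_1',a_2')\in A_h\times B_h:a_2'-a_1'\equiv\gamma\bmod2^h\}\]
is definable in $M$, say over elements of level at most $h_0$. Consider the map which fixes $A$ pointwise and translates every $B_h$ by $2^{h_0}$. It is an automorphism of $M$ fixing all elements of level at most $h_0$. But it does not preserve the displayed set, a contradiction.
\end{proof}

Two variables are needed here. In a dp-minimal theory, an invariant $1$-type is definable or finitely satisfiable \cite{Dp}, so a non-forking formula in one variable always lies in a definable type.

\subsection{Definable measures}

A global Keisler measure $\mu$ is \emph{$M$-definable} if, for each $\alpha(x;y)\in L$, the map $b\mapsto\mu(\alpha(x;b))$ is a uniform limit of $M$-definable step functions.

\begin{thm}\label{th_measure}
Let $T$ be a countable NIP theory and $M\models T$. A formula $\phi(x;b)$ does not fork over $M$ if and only if it has measure $1$ for some $M$-definable global Keisler measure.
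\end{thm}
\begin{proof}
A formula which forks over $M$ is null for every $M$-invariant measure. This gives one direction.

For the other, use Theorem \ref{th_directed} to find a definable filter $D$ containing $\phi(x;b)$. List the formulas $\alpha(x;y)\in L$ as $\alpha_1,\alpha_2,\ldots$, each occurring infinitely often. We construct finite lists $\mathcal D_s$ of definable filters, starting with $\mathcal D_0=(D)$. To obtain $\mathcal D_s$, replace each filter of $\mathcal D_{s-1}$ by $s(\VC(\alpha_s)+1)$ copies of it, and refine these copies by Lemma \ref{lem_cut} for $\alpha_s$.

For $\alpha\in L(\U)$, let $f_s(\alpha)$ be the proportion of filters in $\mathcal D_s$ containing $\alpha$. It is non-decreasing in $s$, and $c\mapsto f_s(\alpha(x;c))$ is an $M$-definable step function. By construction,
\[f_s(\alpha_s(x;c))+f_s(\neg\alpha_s(x;c))\geq1-1/s\]
for all $c\in M$, and hence for all $c\in\U$.

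Extend each filter of $\mathcal D_s$ to a global type, and let $\mu_s$ be the average of these types. Then $f_s(\alpha)\leq\mu_s(\alpha)\leq1-f_s(\neg\alpha)$. For each $\alpha(x;y)\in L$, the gap between these bounds at $\alpha(x;c)$ tends to $0$ uniformly in $c$. So the $\mu_s$ converge to a measure $\mu$, and $\mu(\alpha(x;c))$ is the uniform limit of $f_s(\alpha(x;c))$. Thus $\mu$ is $M$-definable. Finally, $\mu(\phi(x;b))\geq f_0(\phi(x;b))=1$.
\end{proof}

\section{Open problems}\label{sec_open}

Theorems \ref{th_main} and \ref{th_sharp} give the exact answer in terms of the shatter function. In terms of the VC-dimension, they give it only up to an absolute constant.

\begin{qu}
What is the supremum of $\tdef/\tau$ over families of VC-dimension $d$?
\end{qu}

The families of Theorem \ref{th_sharp} need not be extremal for the $(p,q)$-theorem, so they do not settle the following.

\begin{qu}
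Can the factor $2^q$ in Corollary \ref{cor_pq} be replaced by an absolute constant, if $N(p,q)$ is taken to be optimal?
\end{qu}

Lastly, our construction of a definable measure handles only countably many formulas.

\begin{qu}
Does Theorem \ref{th_measure} hold for uncountable languages?
\end{qu}

\end{document}
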